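\documentclass[12pt]{iopart}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill\rule{1.2ex}{1.2ex}\par\medskip}

\begin{document}

\title{Underlying Events from Mirrored Surrounding Belts in $pp$ Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Underlying Event (UE) measured in the CDF transverse region, or outside the
surrounding belts (SB) of identified jets, still contains radiation from the
hard collision. We pair each belt with a mirror belt around the beam and
subtract the two yields. In the soft limit, initial-state radiation,
final-state radiation and their interference then cancel in every dijet channel
except $gg\leftrightarrow q\bar q$. We prove this with exact colour through
order $\alpha_s^2$, and to all orders, hadronization included, in covariant
colour-flow models. At one-gluon order the two remaining channels leave a
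calculable term. For gluon-initiated dijets at $90^\circ$ it is more than 36
times smaller than the contamination of any region average. We obtain formulae
for the density, the $p_T$ spectrum and the fluctuations of the UE, and extend
the one-gluon cancellation to any number of jets.
\end{abstract}

\section{Introduction}

Jets at the TEVATRON, RHIC and the LHC sit on a pedestal of soft hadrons. One
part of it is emitted by the incoming and outgoing partons of the hard
collision, and we call this the {\sl primary radiation}. The rest, mostly due
to multiple parton interactions, is what we call the Underlying Event (UE).
The two must be told apart to tune event generators and to search for
jet-matter interactions.

The CDF Collaboration measured the pedestal at azimuths transverse to the
leading jet~\cite{CDF}. Ag\'ocs, Barnaf\"oldi and L\'evai instead removed all
identified jets and placed surrounding belts (SB) around them~\cite{ABL}. In
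simulated two-jet events they found that the yields of jets, belts and the
outer region separate well, and that the outer region agrees with the CDF one.
Hard radiation is reduced further by taking the less active transverse region
(TransMin)~\cite{MW} or the median over patches~\cite{CS}. Cacciari, Salam and
Sapeta showed that both do so at the price of a bias on the UE
itself~\cite{CSS}. The jet-induced biases of later activity
classifiers~\cite{MSF,RTmin} are still being assessed with
generators~\cite{SP,MO}.

The main obstacle is the colour dipole formed by the two incoming partons. It
radiates uniformly in rapidity and azimuth, just like the UE~\cite{DMS}.
Stewart, Tackmann and Waalewijn proposed to resolve this degeneracy by comparing
different jet momenta or partonic channels~\cite{STW}. Here we resolve it within
one dijet sample at fixed kinematics, without flavour tagging and without a
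model for the UE spectrum.

Two ingredients are known. The beam--beam and jet--jet dipoles appear with equal
coefficients in the elastic antenna patterns of Ref.~\cite{EMW}, and the Lorentz
covariance of soft radiation has been exploited in Refs.~\cite{LS,HU,STW}. To
our knowledge the resulting UE definition, and the many-particle symmetry
behind it, are new. The work is analytic and uses no simulation.

\section{The Mirrored Definition of UE and Its Concept}

The CDF and SB definitions look for a region free of primary radiation. As we
shall see, there is no such region. However, the belts {\sl measure} the primary
radiation around the jets. Can this be used to remove it around the beams?

We work at fixed Born kinematics, $a\,b\to1\,2$, in the dijet rest frame. The
partons $a,b$ move along $\pm\vec e_B$ and the jets $1,2$ along $\pm\vec e_J$.
The two axes make an angle $\Theta\le\pi/2$, with
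$1/\sin\Theta=\cosh[(\eta_1-\eta_2)/2]$. A particle of momentum $k$ makes angles
$\theta,\psi\in[0,\pi/2]$ with the beam axis and the dijet axis. It therefore has
two transverse momenta,
\begin{equation}
p_T=|\vec k|\sin\theta ,\qquad q_T=|\vec k|\sin\psi .
\end{equation}
Let $\Lambda_\pm$ be the rotation by $\pi$ about $\vec e_B\pm\vec e_J$. These
rotations permute the hard momenta:
\begin{equation}
\Lambda_+:\ a\leftrightarrow1,\ b\leftrightarrow2 ,\qquad
\Lambda_-:\ a\leftrightarrow2,\ b\leftrightarrow1 .
\end{equation}
Both exchange $\theta$ with $\psi$, and $p_T$ with $q_T$. They commute, and their
product $\Lambda_0$ preserves all four variables.

The surrounding belts $B$ and their {\sl mirror belts} $B^*$ are
\begin{equation}
B=\{\psi_1<\psi<\psi_2\},\qquad
B^*=\Lambda_\pm B=\{\psi_1<\theta<\psi_2\},
\end{equation}
with $0<\psi_1<\psi_2<\Theta/2$. The mirrored-SB (MSB) method measures the UE
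through the difference $N^*-N$ of the multiplicities in $B^*$ and $B$. More
generally, we call a weight {\sl odd} if it treats particles and antiparticles
alike and obeys $w(\Lambda_\pm k)=-w(k)$. An MSB observable is a sum over
particles,
\begin{equation}
X_w=\sum_h w(k_h),\qquad w\ \mbox{odd}.
\end{equation}
Every $w=f(|\vec k|,\theta,\psi)-f(|\vec k|,\psi,\theta)$ is odd. To respect
tracking thresholds and acceptance, one sets $w=0$ unless $k$ and its three
images are all measurable. We also take $w=0$ in cones around the four hard
directions.

Two assumptions are made throughout.
\begin{itemize}
\item[(H1)] {\sl Soft limit.} The hard partons act as eikonal colour sources with
known directions. Further jets that are much softer than the leading ones are
part of the primary radiation and need not be identified.
\item[(H2)] {\sl Additivity.} The event is the union of primary and UE particles.
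Its mean yield per $d\Phi=d^3k/E$ is thus $D(k)=P(k)+U(k)$.
\end{itemize}
The aim is to show that $P$ drops out of $\langle X_w\rangle=\int d\Phi\,wD$.

\section{The Analysis of the Old and New Definitions}

We examine (i) the symmetry of the primary radiation, (ii) the channels that
break it, (iii) the contamination of the earlier definitions, and (iv) events
with more hard jets.

We use the colour-space notation of Ref.~\cite{CG}. The hard amplitude is a
vector $|M\rangle$, and parton $i$ has the charge $T_i^\alpha$, with $T_i^2=C_i$
and $\sum_iT_i^\alpha|M\rangle=0$. The charge is $t^\alpha$ for an outgoing quark
or incoming antiquark, and $-(t^\alpha)^{\rm T}$ in the opposite cases. In the
Gell-Mann basis $-(t^\alpha)^{\rm T}=\sigma_\alpha t^\alpha$ with
$\sigma_\alpha=\pm1$. This is the charge conjugation automorphism, so
$\sigma_\alpha\sigma_\beta\sigma_\gamma f_{\alpha\beta\gamma}=f_{\alpha\beta\gamma}$
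(no sum).

We call a channel {\sl elastic} if the parton types ($q$, $\bar q$, $g$) are the
same before and after the collision, whatever their flavours. Only $gg\to q\bar q$
and $q\bar q\to gg$ are not elastic. In an elastic channel at least one of
$\Lambda_\pm$ exchanges partons of equal type. Call it $\Lambda$, write its
permutation as $i\to i'$, and label the jets so that $a'=1$ and $b'=2$. Let $\Pi$
be the unitary map that exchanges the colour indices of $i$ and $i'$ and
multiplies by $\sigma_\alpha$ for each gluon index $\alpha$. The relations above
give
\begin{equation}
\Pi\,T_i^\alpha\,\Pi^{-1}=\sigma_\alpha T_{i'}^\alpha .
\label{eq:pi}
\end{equation}

\begin{lemma}
In an elastic channel $\Pi|M\rangle=|M\rangle$, for all helicities and at every
loop order.
\end{lemma}

\pf We denote each colour index by the label of its parton, and write $t^{(i)}$
for the generator with the colour of gluon $i$. The amplitude is a linear
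combination of the following tensors, or of their charge conjugates:
\begin{eqnarray*}
qq: &\quad& \delta_{1a}\delta_{2b},\quad \delta_{1b}\delta_{2a};\\
q\bar q: &\quad& \delta_{1a}\delta_{b2},\quad \delta_{ba}\delta_{12};\\
qg: &\quad& \delta_{1a}\delta_{2b},\quad (t^{(2)}t^{(b)})_{1a},\quad
(t^{(b)}t^{(2)})_{1a};\\
gg: &\quad& \delta_{ij}\delta_{lm},\quad
{\rm tr}(t^{(i)}t^{(j)}t^{(l)}t^{(m)})+{\rm tr}(t^{(m)}t^{(l)}t^{(j)}t^{(i)}).
\end{eqnarray*}
In the last line a trace and its reverse have equal coefficients by charge
conjugation invariance. Each product of $\delta$'s is invariant by inspection.
Next, $\Pi$ maps $(t^{(2)}t^{(b)})_{1a}$ to
$(t^{(b){\rm T}}t^{(2){\rm T}})_{a1}=(t^{(2)}t^{(b)})_{1a}$, and the other order
works in the same way. For four gluons the signs $\sigma$ reverse each trace. The
exchange maps the cycles $(ab12)$, $(ab21)$, $(a1b2)$ to $(12ab)$, $(12ba)$,
$(1a2b)$, each of which is the original cycle or its reverse. Hence every
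listed tensor is invariant. \epf

By a {\sl covariant colour-flow model} we mean the following. A planar colour
flow of the hard partons is drawn with arbitrary probabilities, a gluon loop and
its reverse being equally likely. Particles are then produced by any random rule
that is covariant under Lorentz transformations and charge conjugation. The rule
depends on the flow and the four hard momenta, but not on their flavours or on
which of them are incoming. Examples are the leading-colour soft cascades that
resum non-global logarithms~\cite{NGL}, the plateau fragmentation of Lund
strings~\cite{Lund}, and the former followed by the latter.

\begin{theorem}
In an elastic channel, all many-particle distributions of the primary radiation
are invariant under $\Lambda$ combined with charge conjugation. This holds
\begin{itemize}
\item[(a)] at tree level, with exact colour, for any number of soft partons;
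\item[(b)] with virtual corrections and exact colour, through order $\alpha_s^2$
relative to the Born process;
\item[(c)] exactly, in every covariant colour-flow model.
\end{itemize}
In these cases, for any mixture of elastic channels, the primary multiplicities
in $B$ and $B^*$ have the same distribution, and
\begin{equation}
\langle X_w\rangle=\int d\Phi\,w(k)\,U(k)\qquad\mbox{for every odd }w .
\label{eq:main}
\end{equation}
\end{theorem}

\pf (a) The emission amplitude is a soft current acting on $|M\rangle$. The hard
partons enter it only through ordered products of factors
$T_i^\alpha p_i^\mu/(p_i\cdot K)$, where $K$ is a sum of emitted momenta. Since
$p_i\cdot K>0$, no $i0$ prescription is needed. The factors are unchanged by
$p_i\to-p_i$, so they have the same form for incoming and outgoing partons.

Let $S(\{k\};\{p_i,T_i\})$ be the squared current, summed over the soft spins and
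colours. It is Lorentz invariant, and by the above it is symmetric under
permutations of the pairs $(p_i,T_i)$. By charge conjugation invariance, replacing
every $T_i^\alpha$ by $\sigma_\alpha T_i^\alpha$ amounts to interchanging soft
quarks and antiquarks, which we write as $k\to\bar k$. These three properties and
Eq.~(\ref{eq:pi}) give, in turn,
\begin{eqnarray}
S(\{\Lambda k\};\{p_i,T_i\})&=&S(\{k\};\{p_{i'},T_i\})
=S(\{k\};\{p_i,T_{i'}\})\nonumber\\
&=&\Pi\,S(\{\bar k\};\{p_i,T_i\})\,\Pi^{-1}.
\label{eq:S}
\end{eqnarray}
By Lemma~1, $\Pi$ drops out of $\langle M|S|M\rangle$.

(b) Through this order there are two further terms with an emitted parton. The
first is the squared tree current between the Born amplitude $M^{(0)}$ and the
one-loop amplitude. Both obey Lemma~1, so Eq.~(\ref{eq:S}) applies.

The second is the interference of the tree and one-loop currents, given in
$4-2\epsilon$ dimensions by Eq.~(26) of Ref.~\cite{CG}. One part of it is a
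constant times
\[
\sum_{i\ne j}\left[\frac{p_i\cdot p_j}{2(p_i\cdot k)(p_j\cdot k)}\right]^{1+\epsilon}
\langle M^{(0)}|T_i\cdot T_j|M^{(0)}\rangle ,
\]
to which Eq.~(\ref{eq:S}) again applies. The other part does distinguish incoming
from outgoing partons. It is a linear combination of the Born expectation values
of
\[
f_{\alpha\beta\gamma}T_l^\alpha T_i^\beta T_j^\gamma
={\rm i}\,[\,T_l\cdot T_i,\ T_i\cdot T_j\,],\qquad l,i,j\ \mbox{distinct}.
\]
These vanish, as is known~\cite{FSS}, for the following reason. At fixed
helicities the ratios of four-parton tree partial amplitudes are real functions
of the Mandelstam variables~\cite{MP}. So, up to a phase, $M^{(0)}$ is a real
combination of the tensors in Lemma~1. By the Fierz identity, matrix elements of
products of the $T_i\cdot T_j$ between these tensors are real. The expectation
value of the commutator is therefore real. It is also imaginary, because the
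commutator is anti-Hermitian, and hence it is zero.

(c) The planar flows correspond to tensors listed in Lemma~1. Thus $\Lambda$
followed by charge conjugation maps each flow, together with its momenta, to
itself, up to the orientation of a gluon loop. The distribution of the input of
the rule is invariant, and by covariance so is that of its output.

Finally, an odd weight changes sign under {\sl both} $\Lambda_+$ and $\Lambda_-$,
and both map $B$ to $B^*$. The last two claims thus hold in each channel,
whichever rotation is its symmetry, and so they hold in any mixture. \epf

To include the two annihilation channels we use the dipole form
\begin{equation}
P(k)=\sum_{i<j}c_{ij}F(\kappa_{ij}),\qquad
\kappa_{ij}^2=\frac{2(p_i\cdot k)(p_j\cdot k)}{p_i\cdot p_j},
\label{eq:dip}
\end{equation}
with massless $k$ and $c_{ij}=-\langle T_i\cdot T_j\rangle$ averaged over the
sample. For one soft gluon this is exact, with $F=\alpha_s/(\pi^2\kappa^2)$. Other
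choices of $F$ describe a running coupling or the hadronization model of
Ref.~\cite{DMS}. Note that $\kappa_{ab}=p_T$.

\begin{theorem}
For the yield (\ref{eq:dip}), with any $F$ and any odd $w$ for which the
integrals converge,
\begin{equation}
\int d\Phi\,wP=\delta\int d\Phi\,w\,F(p_T),\qquad
\delta=\frac{1}{2}\langle C_a+C_b-C_1-C_2\rangle .
\label{eq:delta}
\end{equation}
With Born channel fractions and at most five massless flavours,
\begin{equation}
-0.06\,\ell\le\delta<5/63<0.08
\label{eq:bound}
\end{equation}
at every $\Theta$. Here $\ell$ is the ratio of the $q\bar q$ luminosity, summed
over flavours and both orientations, to the $gg$ luminosity.
\end{theorem}

\pf Put $I_{ij}=\int d\Phi\,wF(\kappa_{ij})$. The rotation $\Lambda_+$ preserves
$\kappa_{a1}$ and $\kappa_{b2}$ and reverses $w$, so $I_{a1}=I_{b2}=0$. Likewise
$\Lambda_-$ gives $I_{a2}=I_{b1}=0$. Either rotation gives $I_{12}=-I_{ab}$. The
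sum is therefore $(c_{ab}-c_{12})I_{ab}$. Colour conservation implies
$(T_a+T_b)^2=(T_1+T_2)^2$ on $|M\rangle$, that is, $c_{ab}-c_{12}=\delta$.

Since $C_A-C_F=5/3$, we have
$\delta=\frac{5}{3}(f_{gg\to q\bar q}-f_{q\bar q\to gg})$, where the $f$ are the
channel fractions. Let $x=\hat t\hat u/\hat s^2\in(0,1/4]$. In units of $g_s^4$, the
averaged squared Born amplitudes~\cite{CKR} are $9(1-x)^3/(2x^2)$ for $gg\to gg$
and $(1-2x)(4-9x)/(24x)$ for $gg\to q\bar q$. That for $q\bar q\to gg$ is $64/9$
times the latter. With $v=x/(1-x)\le1/3$, the ratio of the second to the first is
\[
r=\frac{v(1-v)(4-5v)}{108}<\frac{1}{200},
\]
because the numerator peaks at $v=(9-\sqrt{21})/15$ with the value $0.525\ldots$
There are at most five flavours and two assignments of the quark to a jet. Hence
$f_{gg\to q\bar q}\le10r/(1+10r)<1/21$. Also
$f_{q\bar q\to gg}\le\frac{64}{9}r\ell$. These two bounds give
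Eq.~(\ref{eq:bound}). \epf

We now turn to the earlier definitions. At one-gluon order,
$P=F(p_T)\sum c_{ij}W_{ij}$, where $W_{ij}=p_T^2/\kappa_{ij}^2$ depends only on the
direction and $W_{ab}=1$. Consider a plateau $U=u(p_T)$ and an angular weight with
$\int w\,d\eta\,d\phi=1$. For $p_T$ below the jet threshold, the weighted yield is
$u+LF$, with the {\sl leakage}
\begin{equation}
L=\sum_{i<j}c_{ij}\int d\eta\,d\phi\;w\,W_{ij}.
\end{equation}
The CDF and SB definitions are region averages, meaning that $w\ge0$. By
Eq.~(\ref{eq:delta}) the MSB method measures $u+\delta F$, so its leakage is
$\delta$.

\begin{theorem}
(a) At $\Theta=90^\circ$ every region average has $L\ge3$ in $gg\to gg$. For all
gluon-initiated dijets together it has $L>20/7>36\,\delta$.

(b) Let the UE be a Poisson process independent of the primary radiation. Let
${\cal E}$ be an estimator, linear or not, that never decreases when a particle is
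added. If $\langle{\cal E}\rangle$ has a non-zero derivative with respect to the UE
normalization, then primary radiation gives it a strictly positive shift at order
$\alpha_s$.
\end{theorem}

\pf (a) For $gg\to gg$ at $90^\circ$ one has $c_{ab}=c_{12}=1/2$, and the other four
coefficients equal $5/4$~\cite{EMW}. To check this, note that the Born colour
tensor is then proportional to $T_a\cdot T_b$ restricted to the symmetric
representations ${\bf 1},{\bf 8},{\bf 27}$. On these $-T_a\cdot T_b=3,\frac32,-1$,
so their weights are $9:18:27$ and the mean is $1/2$. Colour conservation and
the symmetry $1\leftrightarrow2$ fix the rest.

At this angle $W_{12}=\sin^2\theta/\sin^2\psi$. The four beam--jet functions are
$\sin^2\theta/[2(1\pm\cos\theta)(1\pm\cos\psi)]$, with independent signs, and they
add up to $2/\sin^2\psi$. Therefore, in every direction,
\begin{equation}
\sum_{i<j}c_{ij}W_{ij}=\frac12+\frac{5+\sin^2\theta}{2\sin^2\psi}\ \ge\ 3 .
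\end{equation}
The channel $gg\to q\bar q$ has a non-negative yield and a fraction below $1/21$.
So $L>3\cdot20/21=36\cdot5/63>36\,\delta$.

(b) Let $g(k)\ge0$ be the mean increase of ${\cal E}$ when a particle $k$ is added to
the UE. A weak independent source of intensity $V$ changes
$\langle{\cal E}\rangle$ by $\int d\Phi\,Vg$ to first order. Raising the
normalization of a Poisson UE adds such a source with $V\propto U$, so $g>0$ on a
set of positive measure. One-gluon emission, together with the virtual term that
preserves the total probability, gives the shift $\int d\Phi\,Pg$. Away from the
hard directions $P$ is non-negative, analytic and not identically zero. It is
thus positive almost everywhere, and the shift is positive. \epf

Part (b) covers TransMin and the median over fixed cells, which were studied in a
two-component model in Ref.~\cite{CSS}. It shows that an estimator without
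first-order leakage must count some particles negatively.

With more than two hard jets, no rotation exchanges the beams with the jets.
At one-gluon order colour conservation is enough, provided the quark and gluon
fractions are known.

\begin{theorem}
Consider $n\ge1$ jets in fixed distinct directions, and put
$\xi=\langle C_a+C_b\rangle/\langle\sum_{j=1}^nC_j\rangle$. On any bounded open
region of the $(\eta,\phi)$ plane at a positive distance from the jets there is an
explicit weight with $\int w\,d\eta\,d\phi=1$ and $L=0$. It depends only on the
region, the jet directions and $\xi$. If a wrong value $\xi'$ is used, the leakage is
$\frac12(\xi-\xi')\langle\sum_jC_j\rangle$.
\end{theorem}

\pf Let $Y=\sum_j(c_{aj}+c_{bj})$ and $Z=\sum_{j<l}c_{jl}$, where $j,l$ run over the
jets. Colour conservation gives $\langle C_a+C_b\rangle=2c_{ab}+Y$ and
$\langle\sum_jC_j\rangle=Y+2Z$. Suppose that the moments
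$h_{ij}=\int wW_{ij}\,d\eta\,d\phi$ are
\begin{equation}
h_{ab}=1,\qquad h_{aj}=h_{bj}=\frac{1-\xi'}{2},\qquad h_{jl}=-\xi' .
\end{equation}
Then $L=\frac12[(2c_{ab}+Y)-\xi'(Y+2Z)]$, which is the stated leakage. These moments
are attained by
\begin{equation}
w=\sum_{\mu,\nu}W_\mu\,(G^{-1})_{\mu\nu}\,h_\nu ,\qquad
G_{\mu\nu}=\int d\eta\,d\phi\;W_\mu W_\nu ,
\end{equation}
where $\mu,\nu$ label the dipoles and the integral runs over the region.

It remains to show that $G$ is invertible, i.e.\ that the $W_\mu$ are linearly
independent. With $z=e^{\eta+{\rm i}\phi}$ one has $W_{ij}=|v_i-v_j|^2$, where $v_a=0$,
$v_b=1$ and $v_j=z/(z-z_j)$. This follows from
$|z-z_j|^2=2e^{\eta+\eta_j}[\cosh(\eta-\eta_j)-\cos(\phi-\phi_j)]$. The functions
$v_b,v_1,\ldots,v_n$ are linearly independent, since the poles are distinct. An
identity on an open set continues analytically to independent $z$ and $\bar z$, so
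their products $v_i\bar v_j$ are independent too. In a vanishing combination of
the $W_{ij}$, the products with $i\ne j$ force all coefficients not involving $a$
to be zero. The remaining terms are the $|v_i|^2$, so their coefficients vanish as
well. \epf

\section{Results and Conclusions}

Table~\ref{tab} compares the definitions. Among them, only the MSB method is both
unbiased on a pure UE and free of first-order leakage in the elastic channels. We
now extract the UE in the setting of Theorem~1, for a plateau $U=u(p_T)$ with an
arbitrary spectrum $u$. Within Eq.~(\ref{eq:dip}), including the annihilation
channels replaces $u$ by $u+\delta F$ in the mean values.

\begin{table}[ht]
\caption{\label{tab}Comparison of UE definitions. The last column is for
$gg\to gg$ at $90^\circ$. The two negative biases refer to the $p_T$ flow in the
model of Ref.~\cite{CSS}.}
\begin{center}
\begin{tabular}{lll}
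\hline
Definition & Bias on a pure UE & Leakage at order $\alpha_s$\\
\hline
CDF transverse region & none & $L\ge3$\\
Outside the cones and SBs & none & $L\ge3$\\
TransMin & negative & positive\\
Median over cells & negative & positive\\
MSB & none & $L=0$\\
\hline
\end{tabular}
\end{center}
\end{table}

{\it Multiplicity.} For massless particles without a momentum cut, the UE density
per unit $(\eta,\phi)$ area is $\rho=\int u\,p_T\,dp_T$. Equation~(\ref{eq:main})
gives
\begin{equation}
\rho=\frac{\langle N^*\rangle-\langle N\rangle}{A^*-A},
\label{eq:rho}
\end{equation}
where the areas of $B^*$ and $B$ are
\begin{equation}
A^*=4\pi\ln\frac{\tan(\psi_2/2)}{\tan(\psi_1/2)},\qquad
A=2\pi\ln\frac{\sin^2\Theta-\sin^2\psi_1}{\sin^2\Theta-\sin^2\psi_2}.
\end{equation}
The first follows from $|\eta|=-\ln\tan(\theta/2)$. For the second, a cone of
half-angle $\psi$ around a jet is a disc in the $z$ plane, with some centre $z_0$
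and radius $r_0$. The ratio $r_0/|z_0|$ is the sine of its azimuthal half-width,
which is $\sin\psi/\sin\Theta$. Integrating $d\eta\,d\phi=d^2z/|z|^2$ over the disc
gives $-\pi\ln(1-r_0^2/|z_0|^2)$. Also $A<A^*$, because $\theta>\psi$ on $B$, while
$A=\int_Bd\Omega/\sin^2\theta$ and $A^*=\int_Bd\Omega/\sin^2\psi$.

For jets at $\eta=0$, the two belts of Ref.~\cite{ABL} correspond closely to
$\psi_1=0.4$ and $\psi_2=0.6$. Their mirror lies at $1.17<|\eta|<1.60$, with $A=1.38$
and $A^*=5.31$. A Poisson UE then contributes $\rho(A^*+A)/(A^*-A)^2=0.43\rho$ to the
variance per event, against $0.27\rho$ for the CDF region in $|\eta|<0.9$. Primary
radiation adds to the variance of both.

{\it Transverse momentum distribution.} Choose a direction with $\theta<\psi$ and
set $\lambda=\sin\psi/\sin\theta>1$. Let $k_p$ be the momentum in this direction
with $p_T=p$. By Theorem~1, $P$ cancels in the measurable combination
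\[
\Delta(p)=\frac12\left[D(k_p)+D(\Lambda_0k_p)-D(\Lambda_+k_p)-D(\Lambda_-k_p)\right],
\]
which therefore equals $u(p)-u(\lambda p)$. Summing over $p,\lambda p,\ldots$ and
using $0\le U\le D$, we get for every $m\ge1$
\begin{equation}
0\ \le\ u(p)-\sum_{j=0}^{m-1}\Delta(\lambda^jp)\ \le\ D(k_{\lambda^mp}).
\label{eq:spec}
\end{equation}
The UE spectrum is thus fixed up to the measured yield at a higher momentum, which
must still be soft compared with the jets. Equation~(\ref{eq:spec}) holds for each
charge-summed species with its exact mass, and it uses no particles below $p$. It
also applies inside the ALICE acceptance $|\eta|<0.9$, where central jets allow
$\lambda$ up to $\cosh0.9=1.43$.

{\it Fluctuations.} In the setting of Eq.~(\ref{eq:rho}), suppose further that the UE
is independent of the primary radiation, and is Poisson with a density $\rho$ that
varies from event to event. The generating functions of $N$ and $N^*$ then factorize,
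and their primary factors are equal by Theorem~1. Hence
\[
\frac{\langle(1+\zeta)^{N^*}\rangle}{\langle(1+\zeta)^{N}\rangle}
=\frac{\langle e^{\zeta A^*\rho}\rangle}{\langle e^{\zeta A\rho}\rangle}.
\]
Taking logarithms and expanding in $\zeta$ expresses every cumulant of $\rho$ through
the measured factorial cumulants $K_m$, whenever these exist:
\begin{equation}
\langle\rho^m\rangle_c=\frac{K_m(N^*)-K_m(N)}{(A^*)^m-A^m}.
\end{equation}

{\it Limits.} Recoil, hard wide-angle emission and errors in the jet directions lie
outside (H1). We have not computed their effect. It may be sizeable for the
$10$--$20$~GeV/$c$ jets of Ref.~\cite{ABL}, so the method is best suited to harder
dijets. Beyond order $\alpha_s^2$ and leading colour, Coulomb phases distinguish
incoming from outgoing partons, and we claim no cancellation there.
General-purpose generators treat the two showers differently and need not obey
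Theorem~1(c) exactly. Colour reconnection or jet-matter interaction would violate
(H2) and would then contribute to $X_w$.

In summary, no choice of region removes the radiation of the hard collision, but
the belts around the jets measure the amount present in their mirror images. Under
(H1) and (H2), subtracting the two cancels this radiation to the accuracy stated in
Theorem~1, including its uniform initial-state part. What remains is the UE and a
small annihilation term.

\end{document}
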